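# Layered ideals on ω₁ imply determinacy in L(ℝ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodin proved that an ω₁-dense ideal on ω₁ implies AD in L(ℝ). Hoffelner asked whether density can be weakened while keeping structural consequences for the projective sets, and showed that saturation together with Δ₁-definability is too weak. We show that for a saturated ideal it suffices that each *countably generated* complete subalgebra of the quotient be ω₁-dense. No assumption on the continuum is needed. In particular, a layered ideal on ω₁ implies AD in L(ℝ), and the existence of such an ideal is equiconsistent with infinitely many Woodin cardinals.

## 1. Introduction

We work in ZFC. *Ideal* means a proper normal ideal on ω₁ containing the bounded sets, and 𝔹_I = P(ω₁)/I. An ideal I is

- *ω₁-dense* if 𝔹_I has a dense subset of size ℵ₁;
- *layered* if the regular subalgebras of 𝔹_I of size ℵ₁ form a stationary subset of [𝔹_I]^{ℵ₁};
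- *saturated* if 𝔹_I is ω₂-c.c.;
- *presaturated* if, given countably many maximal antichains, densely many conditions are compatible with at most ℵ₁ members of each.

Each property implies the next. Layered ideals were introduced by Foreman, Magidor and Shelah [FMS]. Their definition, which also requires |𝔹_I| = ℵ₂, implies the one above.

### Previous results

A saturated or presaturated ideal is equiconsistent with one Woodin cardinal, by Shelah [Sh], Steel [S1] and Jensen–Steel [JS]. Woodin showed that an ω₁-dense ideal implies AD^{L(ℝ)}. Conversely, from AD^{L(ℝ)} he obtained a model in which NS_{ω₁} is ω₁-dense [W, SS].

Other derivations of AD^{L(ℝ)} from ideals on ω₁ use cardinal arithmetic. Woodin's method applies under CH to presaturated ideals with homogeneous quotient [SS]. Steel and Zoble [SZ] use saturation of NS_{ω₁}, simultaneous stationary reflection, and 2^{ℵ₀} ≤ ℵ₂. CH together with a dense ideal is much stronger than AD [ASTWZ]. For layered ideals, the best lower bound I know of in the literature is the single Woodin cardinal given by saturation.

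Hoffelner [H] asks whether density can be weakened so as still to give some structure theory for the projective sets. He constructs a model in which NS_{ω₁} is saturated and Δ₁-definable and the reals have a Δ¹₄ well-order.

### New results

Call a real r in a generic extension *small* if it lies in a generic extension of V by a poset of size at most ℵ₁^V. By the intermediate model theorem, V[r] is then itself such an extension.

**Definition.** An ideal I is *dense for reals* if 𝔹_I forces that every real is small.

For saturated I, this says that every countably generated complete subalgebra of 𝔹_I has a dense subset of size at most ℵ₁.

**Theorem 1.** *If some presaturated ideal on ω₁ is dense for reals, then AD holds in L(ℝ).*

This contains Woodin's implication and answers Hoffelner's question positively.

**Corollary 2.** *Each of the following implies AD^{L(ℝ)}.*

1. *There is a layered ideal on ω₁.*
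2. *Some ω₂-c.c. poset that adds only small reals adds a V-normal ultrafilter on ω₁^V.*

The Levy collapse Col(ω,<ω₂) is an ω₂-c.c. poset that adds only small reals. So is Col(ω,ω₁) × Add(ω,λ), for any λ.

**Corollary 3.** *The following are equiconsistent over ZFC.*

1. *There are infinitely many Woodin cardinals.*
2. *NS_{ω₁} is layered.*
3. *There is a layered ideal on ω₁.*
4. *Col(ω,<ω₂) adds a V-normal ultrafilter on ω₁^V.*
5. *Some presaturated ideal on ω₁ is dense for reals.*

Density for reals is strictly weaker than density and places no bound on the continuum. To see this, start with NS_{ω₁} dense and add at least ℵ₂ Cohen reals. By the duality theorem [F], the new quotient is Col(ω,ω₁) followed by at least ℵ₂^V Cohen reals. So NS_{ω₁} is saturated and dense for reals, but nowhere ω₁-dense.

### The method

The proof is a core model induction. Its general framework and Steel's core model theory are quoted in §3. Everything that depends on the ideal is proved here.

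As in the arguments of Steel and Woodin, we show that if the relevant core model K exists, then it absorbs the fragments of the generic embedding j, which is impossible. Under CH and homogeneity one builds K in a model containing all the reals. Then j(K) belongs to V, so j can be applied to it.

In our setting the mouse operators extend only to H(ω₂). The available models have size ℵ₁, and need not contain all the reals or a dense subset of 𝔹_I. We therefore use two such models in succession. If a fragment of j is not absorbed in the image of the first, this is witnessed by one countable mouse. That mouse is generic over a second model. A comparison there embeds it into an iterate of a mouse in V, to which j does apply.

## 2. The generic ultrapower

Through §5, fix I as in Theorem 1. Let G ⊆ 𝔹_I be generic, and let j: V → M be the generic ultrapower. Put κ = ω₁^V and δ = ω₂^V.

By presaturation, M is transitive and closed under ω-sequences in V[G], crit(j) = κ, and j(κ) = δ = ω₁^{V[G]}; see [F]. Thus

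H(ω₂)^V ⊆ HC^M = HC^{V[G]}.

Every element of HC^M has the form j(f)(κ). It therefore belongs to j(Z) for some Z ⊆ HC of size at most ℵ₁ in V.

Let ℝ\* be the set of reals of V[G]. The next lemma is a form of the standard symmetric collapse argument.

**Lemma 4.** *Every set of ordinals definable in L(ℝ\*) from ordinals and elements of H(ω₂)^V belongs to V.*

*Proof.* Let ℂ = Col(ω,κ). Call V[h] ⊆ V[G] a *collapse extension* if h is ℂ-generic over V.

Suppose a real r codes, among other things, a well-order of type κ. Then V[r] is an extension by a poset of size κ that makes κ countable, so it is a collapse extension. Hence any finitely many reals lie in a collapse extension. If a single collapse extension contains ℝ\*, the lemma follows from the homogeneity of ℂ.

Suppose none does. Given a collapse extension V[h] and a real r, there is a strictly larger collapse extension containing r. It is a nontrivial extension of V[h] by a poset countable in V[h]. So it has the form V[h][h′], with h′ being ℂ-generic over V[h].

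Force over V[G] with the finite sequences ⟨h₀,…,h_{n−1}⟩ ∈ V[G] that are ℂⁿ-generic over V, ordered by extension. By the preceding paragraph, the resulting sequence satisfies

ℝ\* = ⋃ₙ (ℝ ∩ V[h₀,…,hₙ]).

This sequence is V-generic for the finite support power of ℂ. Indeed, let D ∈ V be dense and let ⟨h₀,…,h_{n−1}⟩ be given. Some p ∈ D has its first n coordinates in the given filters. Extend the sequence past the support of p, and modify the new generics finitely so that they contain the remaining coordinates of p.

The natural name for the displayed union is invariant under coordinatewise automorphisms, and these suffice to make any two conditions compatible. So the trivial condition decides every statement about L(ℝ\*) with parameters of the stated kind. ∎

## 3. Quoted results

### Operators

We use the mouse operators and hybrid operators of the core model induction [SS, ST, TW]. An operator F defined on a cone of HC is *nice* if it condenses well, relativizes well, and determines itself on generic extensions. We use the following standard consequences. Models are assumed to contain the parameter of F.

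- **Condensation.** An elementary submodel of an F-premouse collapses to an F-premouse. The same holds for F-closed structures with a predicate for F. If F is a mouse operator, an elementary submodel of F(y) collapses to F(ȳ), where ȳ is the image of y.
- **Generic extensions.** Let N be a countable transitive F-closed model of ZFC, with a predicate for F. Then every set generic extension N[h] is F-closed, and F↾N[h] is uniformly definable there.
- **Further operators.** Let F^#(x) be the sharp of the minimal F-closed model over x. Let M₁^{F,#}(x) be the minimal active F-mouse over x with a Woodin cardinal. If either operator is total on the cone, then it is nice, and it belongs to L(ℝ) if F does.

**Fact 5 (Woodin's core model induction).** *Suppose that for every nice F ∈ L(ℝ) and every x in its cone, M₁^{F,#}(x) exists and is (ω₁+1)-iterable. Then AD holds in L(ℝ).*

This is the part of the induction that does not depend on the hypothesis under study. See the witness dichotomy in [SS], and the treatments in [S2, SZ, Wi, TW]. Projective determinacy requires only the operators Mₙ^# and [N], and does not use Fact 5.

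### Core models

Fix a nice F, a set x in its cone, and a real z coding x and the parameter of F. Assume that F^# and F^{##} = (F^#)^# are total on the cone. *Premouse* now means F-premouse over x. In particular, premice are wellfounded and interpret F correctly.

A premouse is *properly small* if it does not reach M₁^{F,#}, satisfies ZFC⁻, has a largest cardinal, and has no Woodin cardinal.

The *Q-structure strategy* chooses, for a tree 𝒯 of limit length, the unique cofinal branch whose Q-structure is an initial segment of F^#(M(𝒯)). Here M(𝒯) is the common part model. The strategy *succeeds* if these branches exist and all models produced are premice.

A *background* is a model N = F^{##}(z,A), where A is a set of ordinals. It satisfies ZFC⁻ and has a largest cardinal Ω, which carries its top measure. The model V_Ω^N satisfies ZFC and is closed under F^#. As usual, the top measure plays the role of the measure on Ω in [S1]. Inside N, *iterable* means (Ω+1)-iterable.

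**Fact 6 (Steel [S1], relativized to F as in [SS]).** *For every background N, one of the following holds.*

**(I)** *In N, M₁^{F,#}(x) exists and is iterable by the Q-structure strategy.*

**(II)** *The core model K = K^F(x) exists in N. Statements (K1)–(K5) below hold in N, and in every extension N[h] by a poset in V_Ω^N.*

**(K1) Witnesses** [S1, §5]. K has no Woodin cardinal. For each γ < Ω there is a *soundness witness* for K|γ. This is an iterable premouse of height Ω extending K|γ, in which Ω is thick and which has the hull and definability properties below γ. Forcing in V_Ω preserves K and soundness witnesses.

**(K2) Iterability** [S1, §6]. A properly small premouse in V_Ω, or a phalanx of such premice, is iterable exactly when the Q-structure strategy succeeds on all trees in V_Ω. This is then its only strategy. Failure of iterability passes to its image in the collapse of a countable elementary submodel of (V_Ω,∈,F^#).

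**(K3) Strong premice** [S1, §6, especially Theorem 6.11]. Let β be a cardinal of K, and let W be a soundness witness for some K|γ with γ > β. Let R ∈ V_Ω be properly small, agree with K below β, and have β as a cardinal. We call R *β-strong* if there are

- a normal tree 𝒯 ∈ V_Ω on W, played by its strategy, all of whose extenders E satisfy ν(E) ≥ β;
- a proper initial segment Q of the last model of 𝒯;
- an elementary map π: R → Q with π↾β = id.

Here ν(E) is the natural length of E. The definition does not depend on W. If β is a limit cardinal of K, the following are equivalent.

- (a) R is β-strong.
- (b) The phalanx (W|λ, R, β) is iterable for every successor cardinal λ > β of W.
- (c) The phalanx (P, R, β) is iterable whenever P is β′-strong for all cardinals β′ < β of K.

**(K4) Inductive definition** [S1, §6]. Fixed formulas, independent of the background, define the following over L_{ω₁}(HC,F^#) from z:

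- the sequence ⟨K|β : β < ω₁⟩;
- the relation "β < ω₁ is a cardinal of K and R is a countable β-strong premouse".

**(K5) Absorption** [S1, §§7–8]. Let α be a limit cardinal of K, and let W be a soundness witness for some K|γ with γ > α. Let E be an extender over K of length α, with critical point below α. Suppose that Ult(W,E) agrees with K below α, and that

(W|λ, Ult(W|λ,E), α)

is an iterable phalanx for every successor cardinal λ > α of W. Then E↾β ∈ K for all β < α.

Statement (K5) is the comparison argument used in Steel's theorem on presaturated ideals. One compares W with (W, Ult(W,E), α). The hull and definability properties show that E is an initial segment of the first extender used on the main branch of the W-side. The initial segment condition then applies.

## 4. Sharps and correct backgrounds

Let F ∈ L(ℝ) be nice. Then j(F) is definable in L(ℝ\*) from ordinals and a real of V. A premouse is canonically coded by a set of ordinals once its base is well-ordered. Lemma 4 therefore gives

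j(F)(y) ∈ V for every y ∈ H(ω₂)^V in the cone. (1)

**Lemma 7.** *If F ∈ L(ℝ) is nice, then F^# is total on the cone. Hence so is F^{##}.*

*Proof.* Let L₀ be the minimal F-closed premouse over x of height κ, and let L₁ = j(L₀). By Lemma 4, L₁ ∈ V, so κ is a cardinal of L₁. A largest cardinal of L₀ would be fixed by j and would be the largest cardinal of L₁. So neither model has a largest cardinal.

It follows that

U = {S ∈ P(κ) ∩ L₁ : κ ∈ j(S)}

is countable in V[G], and so belongs to M.

Let γ > κ be a successor cardinal of L₁. By condensation in M, elementary submodels of L₁|γ collapse to levels of L₁. In particular, those that are countable in V collapse to levels of L₀. Applying j, we see that in M every countable elementary submodel of j(L₁|γ) collapses to a level of L₁. One such submodel is {j(f)(κ) : f ∈ L₁|γ}. Thus Ult(L₁|γ,U) is a level of L₁.

By elementarity, V contains some λ < κ and an L₀-normal ultrafilter U′ on λ such that Ult(L₀|γ,U′) is a level of L₀ for all successor cardinals γ > λ of L₀. The pair (λ,U′) is hereditarily countable, so j fixes it. It therefore has the same property for L₁.

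We obtain in V a nontrivial elementary embedding i: L₁ → L₁ with countable critical point. It fixes every ordinal of cofinality ω₁ that is closed under i. Its fixed points thus include an ω₁-club in ω₂. Kunen's argument [J, Theorem 18.20], with ω₁-clubs in place of proper classes, gives uncountably many indiscernibles for an elementary initial segment of L₁. By condensation these yield F^#(x). ∎

Fix F, x and z as in §3, with F ∈ L(ℝ). For A ⊆ κ in V, put

N_A = j(F^{##})(z,A).

By (1), N_A ∈ V, where it has size ℵ₁. In M it is a countable background, so Fact 6 applies to it. By elementarity, the conclusions of Fact 6 also hold in j(N_A).

Let H = L_{ω₁}(HC,F^#), computed in V. Call N_A *correct* if ω₁^{N_A} = κ and there is an elementary embedding H^{N_A} → H that is the identity on HC^{N_A}.

**Lemma 8.** *Let Z ⊆ HC have size at most ℵ₁, and let B ⊆ κ. There is a correct N = N_A such that Z ⊆ HC^N, B ∈ N, and N ∈ HC^{j(N)}.*

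*Proof.* We may write Z = {z_ξ : ξ < κ}. Fix a large regular θ. We construct A together with an increasing sequence of countable models Y_ξ ≺ H(θ).

At stage ξ, choose Y_ξ to include the earlier models and to contain F, z, z_ξ, B ∩ ξ and A ∩ ωξ. Let A ∩ [ωξ, ωξ+ω) code the countable transitive set Y_ξ ∩ HC, with B ∩ ξ as a distinguished element.

Put Y = ⋃_ξ Y_ξ, X = Y ∩ HC and N = N_A. Decoding A shows that B ∈ N, that Z ⊆ X ⊆ HC^N, and that ω₁^N = κ.

We claim that HC^N = X. Given y ∈ HC^N, take in V a countable elementary submodel of N containing y. Let ξ be its intersection with κ. By condensation in M, its collapse is

j(F^{##})(z, A ∩ ξ) = F^{##}(z, A ∩ ξ).

This structure belongs to X. The collapse fixes y, and X is transitive, so y ∈ X.

On X, the operator F^# of N agrees with that of V. Hence H^N is the transitive collapse of Y ∩ H ≺ H, and N is correct.

Finally, X contains every proper initial segment of A and is closed under F^{##}. So j(X) contains A = j(A) ∩ κ and is closed under j(F^{##}). Therefore N ∈ j(X) = HC^{j(N)}. ∎

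## 5. The main step

**Proposition 9.** *Let F ∈ L(ℝ) be nice and let x be in its cone. Then M₁^{F,#}(x) exists and is (ω₁+1)-iterable.*

*Proof.* Suppose first that alternative (I) holds in some correct N. Its version of M₁^{F,#}(x) is countable in N. Success of the Q-structure strategy Σ on countable trees is first order over (HC,∈,F^#). By correctness, Σ succeeds on all countable trees in V.

If 𝒯 ∈ V is a tree of length ω₁ by Σ, then in M it is a countable tree by j(Σ). By Lemma 4, the branch j(Σ)(𝒯) belongs to V. This gives (ω₁+1)-iterability.

We may therefore assume that **(II) holds in every correct background**. We derive a contradiction.

By (K4), K^N|κ is the same premouse K₀ for all correct N, and K₀ is definable over H. Put K₁ = j(K₀). For every correct N we then have

K₁ = K^{j(N)}|δ.

Also by (K4), any two models j(N), with N correct, agree about β-strength for premice that are countable in both.

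By Lemma 4, K₁ ∈ V, so κ is a cardinal of K₁. As in Lemma 7, neither K₀ nor K₁ has a largest cardinal. In particular, κ is a limit cardinal of K₁. Since δ is regular, K₁ satisfies ZFC and its limit cardinals are unbounded in δ.

For α < δ, let E_j↾α be the extender of length α over K₁ derived from j. It consists of the pairs (s,S) such that, for some n,

s ∈ [α]ⁿ, S ∈ P([κ]ⁿ) ∩ K₁, and s ∈ j(S).

This extender belongs to HC^M.

**Claim.** *E_j↾β ∈ K₁ for every β < δ.*

Suppose this fails for β. Fix a limit cardinal α of K₁ above κ and β, and put E = E_j↾α.

**Step 1. A countable obstruction.**

By Lemma 8, choose a correct N₀ with E ∈ HC^{j(N₀)}. Work in j(N₀), and take a soundness witness W₀ for K|δ = K₁.

Since j(K₀) = K₁ and E is derived from j, the ultrapower of W₀ by E agrees with K₁ below α. The conclusion of (K5) fails, because a fragment E↾β in K would already lie in K|δ. So for some successor cardinal λ of W₀, which we may take above δ, the triple

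(W₀|λ, Ult(W₀|λ,E), α)

is not an iterable phalanx. This includes the possibility that the ultrapower is not a premouse.

Take a countable elementary submodel of (V_Ω,∈,F^#) containing W₀|λ, E and K₁|α^{+K₁}. Let R be the image of W₀|λ under the collapse. The uncollapse map, with the trivial tree, shows that

R is η-strong for every cardinal η ≤ α of K. (2)

By (K2), the triple (R, Ult(R,E), α) is not an iterable phalanx. By (2) and clause (c) of (K3), it follows that

Ult(R,E) is not an α-strong premouse. (3)

Note also that R and K₁ have the same subsets of κ.

**Step 2. A second background.**

Since R is coded by a real of V[G], it lies in a collapse extension V[h]. A name for that real is coded by a subset of κ in V. By Lemma 8, choose a correct N that contains this name and is large enough that, writing N\* = j(N),

R, E, h, N ∈ HC^{N\*}.

Then R is countable in N[h], and N[h] is countable in N\*. Both models compute F^# according to j(F^#) on their common domain. Statements (2) and (3) hold in N\*, because N₀ and N are both correct.

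In N, choose a soundness witness W for K^N|ω₃^N. Then W\* = j(W) is a soundness witness in N\*, and

W|κ = K₀, W\*|δ = K₁.

If S ⊆ κ belongs to W, then S = j(S) ∩ κ belongs to W\*, and hence to W\*|δ. Thus

P(κ) ∩ W ⊆ K₁. (4)

There is in N\* an elementary map σ: W → W\* such that σ↾κ = id and

σ(S) ∩ [α]ⁿ = j(S) ∩ [α]ⁿ for all n and all S ∈ P([κ]ⁿ) ∩ W. (5)

Indeed, by (4), the right side of (5) can be read from E. Since W is countable in N\*, the tree of finite attempts to build σ belongs to N\*. The map j↾W gives a branch in V[G]. By absoluteness of wellfoundedness, there is a branch in N\*.

Note that (5) implies σ(κ) ≥ α.

**Step 3. Embedding R into an iterate of W.**

Let P = W|λ, where λ > κ is a successor cardinal of W. In N\*, the map σ↾P witnesses that P is η-strong for every cardinal η ≤ κ of K. By (2), R is κ-strong there. So by (K3), the phalanx (P,R,κ) is iterable in N\*.

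It is also iterable in N[h]. To see this, let 𝒰 ∈ V_Ω^{N[h]} be a tree on it of limit length, played by the Q-structure strategy. The correct branch exists in N\*. Its Q-structure is an initial segment of F^#(M(𝒰)), and so belongs to N[h]. The branch is the unique cofinal branch with that Q-structure. By Σ¹₁ absoluteness and homogeneity of the collapse, it belongs to N[h]. Thus the Q-structure strategy succeeds in N[h], and (K2) applies.

This holds for every such λ, and W remains a soundness witness in N[h]. By clause (b) of (K3), R is κ-strong in N[h]. So N[h] contains a normal tree 𝒯 on W, a proper initial segment Q of its last model, and an elementary map

π: R → Q with π↾κ = id.

The tree is played by the strategy of W, and its extenders have natural length at least κ.

Let μ = κ^{+W}. We check that these extenders in fact have natural length at least μ. Suppose 𝒯 is nontrivial, and let ℓ be the index of its first extender. Every subset of κ in the last model belongs to W|ℓ. If S ∈ P(κ) ∩ W, then S ∈ R by (4), and so

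S = π(S) ∩ κ ∈ Q.

Hence P(κ) ∩ W ⊆ W|ℓ. Since ℓ is not a cardinal of W, we get ℓ > μ. All extenders of 𝒯 therefore have index above the cardinal μ, and so have natural length at least μ.

**Step 4. Copying the tree.**

Work in N\*. The tree 𝒯 is based on a properly small initial segment of W and follows the Q-structure strategy. By uniqueness in (K2), it follows the σ-pullback of the strategy of W\*. So it copies to a normal tree σ𝒯 on W\*, played by the strategy of W\*.

Let τ be the last copy map, and put Q\* = τ(Q). By Step 3 and the agreement of copy maps, τ agrees with σ on W|μ. Moreover, every extender of σ𝒯 has natural length at least σ(κ) ≥ α.

Define k: Ult(R,E) → Q\* by

k([s,f]) = τ(π(f))(s),

where s ∈ [α]ⁿ and f ∈ R has domain [κ]ⁿ.

We verify that k is well defined and elementary. Given a formula φ, let

S = {u ∈ [κ]ⁿ : R ⊨ φ(f(u))}.

The map π may move κ, but π(S) ∩ [κ]ⁿ = S. (This observation is borrowed from Steel's analysis of strong premice in [S1, §6].) In particular S ∈ Q, so S ∈ W|μ and τ(S) = σ(S). Since s ⊆ α ≤ τ(κ), we have

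Q\* ⊨ φ(τ(π(f))(s))
 ⇔ s ∈ τ(π(S))
 ⇔ s ∈ τ(π(S) ∩ [κ]ⁿ)
 ⇔ s ∈ σ(S)
 ⇔ s ∈ j(S)
 ⇔ Ult(R,E) ⊨ φ([s,f]).

The last two equivalences are (5) and Łoś's theorem. The same calculation applies to formulas with several variables, so k is well defined and elementary. Applying it to the coordinate functions gives k↾α = id.

Thus Ult(R,E) is wellfounded, and by condensation it is a properly small premouse. The tree σ𝒯, the segment Q\* and the map k witness that it is α-strong in N\*. This contradicts (3), and the Claim is proved.

**The contradiction.**

Let f: κ → κ belong to K₁. Choose a cardinal β of K₁ above κ and j(f)(κ), large enough that

V_{j(f)(κ)}^{K₁} ⊆ K₁|β.

By the Claim, E_j↾β ∈ K₁. Let i be its ultrapower map on K₁. The factor map [s,g] ↦ j(g)(s) embeds the ultrapower into j(K₁) and is the identity on β. Hence the ultrapower is wellfounded, i(f)(κ) = j(f)(κ), and i(K₀) agrees with j(K₀) = K₁ below β.

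The ultrapower therefore contains V_{i(f)(κ)}^{K₁}. Since f was arbitrary, κ is a Shelah cardinal in K₁, and so is Woodin there. It is then Woodin in K^{j(N)} for every correct N. This contradicts (K1). ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Proposition 9 verifies the hypothesis of Fact 5. ∎

**Proof of Corollary 2.**

(1) Let I be layered, and let Aₙ (n < ω) be maximal antichains of 𝔹_I. Choose a regular subalgebra 𝔻 of size ℵ₁ that is elementary in 𝔹_I with predicates for the Aₙ. Each Aₙ ∩ 𝔻 is maximal in 𝔻, and hence in 𝔹_I. Thus Aₙ ⊆ 𝔻 for all n.

It follows that I is saturated. It also follows that every name for a real is equivalent to a name over a regular subalgebra of size ℵ₁. So I is dense for reals, and Theorem 1 applies.

(2) Let U̇ name the ultrafilter, and put

I = {S ⊆ ω₁ : it is forced that S ∉ U̇}.

This is a normal ideal. The map S ↦ ⟦S ∈ U̇⟧ sends antichains of 𝔹_I to antichains, so I is saturated.

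The diagonal union of a maximal antichain of 𝔹_I belongs to the dual filter of I. By V-normality, U̇ is forced to meet that antichain. Thus U̇ is forced to be generic for 𝔹_I.

Every I-positive set belongs to some interpretation U of U̇, and all reals of V[U] are small. So no condition of 𝔹_I forces that there is a real which is not small. Hence I is dense for reals, and Theorem 1 applies. ∎

**Proof of Corollary 3.** By Woodin's theorems [W], statement (1) is equiconsistent with AD^{L(ℝ)}, and yields a model in which NS_{ω₁} is ω₁-dense.

In that model, every subalgebra containing a fixed dense set is regular, so (2) and (3) hold. The quotient is forcing equivalent to Col(ω,ω₁), which is a factor of Col(ω,<ω₂), so (4) holds.

Each of (2), (3) and (4) implies (5), by the proof of Corollary 2. Finally, (5) implies AD^{L(ℝ)} by Theorem 1. ∎

Applying Theorem 1 to the restrictions of an ideal gives a dichotomy.

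**Corollary 10.** *Let I be a saturated ideal on ω₁. Either AD holds in L(ℝ), or 𝔹_I forces that some real lies in no extension of V by a poset of size ℵ₁.*

The second alternative therefore holds in Hoffelner's model. It holds equally in every model with a saturated ideal on ω₁ and a well-order of the reals in L(ℝ).

The proof uses density for reals twice: in Lemma 4, and in Step 2 to make R generic over a background in V. It does not decide whether an ω₁-centered ideal, or a homogeneous saturated ideal without CH, implies AD^{L(ℝ)}.

## References

- [ASTWZ] D. Adolf, G. Sargsyan, N. Trang, T. Wilson and M. Zeman, *Ideals and strong axioms of determinacy*, J. Amer. Math. Soc. 37 (2024); arXiv:2111.06220.
- [F] M. Foreman, *Ideals and generic elementary embeddings*, in Handbook of Set Theory, Springer, 2010.
- [FMS] M. Foreman, M. Magidor and S. Shelah, *Martin's Maximum, saturated ideals and non-regular ultrafilters, Part II*, Ann. of Math. 127 (1988).
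- [H] S. Hoffelner, *NS_{ω₁} saturated, Δ₁({ω₁})-definable and a Δ¹₄-definable well-order of the reals*, arXiv:2507.01183.
- [J] T. Jech, *Set Theory*, third edition, Springer, 2003.
- [JS] R. Jensen and J. Steel, *K without the measurable*, J. Symbolic Logic 78 (2013).
- [N] I. Neeman, *Optimal proofs of determinacy*, Bull. Symbolic Logic 1 (1995).
- [S1] J. Steel, *The Core Model Iterability Problem*, Lecture Notes in Logic 8, Springer, 1996.
- [S2] J. Steel, *PFA implies AD^{L(ℝ)}*, J. Symbolic Logic 70 (2005).
- [Sh] S. Shelah, *Proper and Improper Forcing*, second edition, Springer, 1998.
- [SS] R. Schindler and J. Steel, *The Core Model Induction*, book manuscript.
- [ST] F. Schlutzenberg and N. Trang, *The fine structure of operator mice*, preprint.
- [SZ] J. Steel and S. Zoble, *Determinacy from strong reflection*, Trans. Amer. Math. Soc. 366 (2014).
- [TW] N. Trang and T. Wilson, *Determinacy from strong compactness of ω₁*, Ann. Pure Appl. Logic 172 (2021); arXiv:1609.05411.
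- [W] W. H. Woodin, *The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal*, second edition, de Gruyter, 2010.
- [Wi] T. Wilson, *Contributions to Descriptive Inner Model Theory*, Ph.D. thesis, University of California, Berkeley, 2012.
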